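# WETTED AREA AND SLIP LENGTH OF RANDOMLY ROUGH HYDROPHOBIC SURFACES *VIA* LOG-CONCAVITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** A liquid pressed against a rough hydrophobic wall wets the contact set of an obstacle problem. We determine the size of this set, and the resulting slip length, for Gaussian walls in the small-slope model. For self-affine walls, the wetted fraction is comparable to the reduced pressure divided by the r.m.s. curvature, and the slip length to the r.m.s. slope divided by the reduced pressure. The constants do not depend on the number of roughness scales. In the fractal limit, the dimension of the wetted set equals the Hurst exponent and the slip is perfect. For a fixed smooth wall we compute the exact low-pressure asymptotics. No independence of the asperities is assumed.

## 1. Introduction

A liquid resting on a rough hydrophobic wall may touch only its summits and leave gas in the valleys. This is the Cassie state, and it allows the liquid to slip. Coatings meant for large surfaces are sprayed or etched, so that their roughness is random [20] and is usually known only through its power spectrum. One would like to deduce the wetted area and the slip length from this spectrum and from the pressure.

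Much is known when the wetted set is *prescribed*. Ybert *et al.* [23] obtained scaling laws for periodic patterns of slip and no-slip. Bonnivard, Dalibard and Gérard-Varet [3] proved such laws by the capacity methods of Cioranescu–Murat [8] and Allaire [2]: the friction of small patches is the sum of their Stokes drags. Random patterns were studied in [19, 20]. For deterministic Cantor patterns of dimension $d_f$ and area fraction $\phi$, Cottin-Bizonne, Barentin and Bocquet [9] predicted a threshold at $d_f=1$. Above it the slip length stays bounded as $\phi\to0$. Below it the slip length grows like $\phi^{-(1-d_f)/(2-d_f)}$.

On a random wall, however, *the wetted set is itself unknown*, and these results do not say on which side of the threshold it lies. It is the contact set of an obstacle problem in which all asperities interact. The usual theories of rough contact treat the asperities as independent [6, 11], or add the scales one at a time under a closure assumption [15]; see [22] for wetting. Müser's simulations [14], which include membranes under tension, indicate that a linear relation between area and pressure does not hold for every kind of elastic body. Rigorous results exist in one dimension, where the problem reduces to a convex hull [13, 21], and for obstacles carried by prescribed small sites [7]. To our knowledge, none covers a meniscus over a Gaussian surface.

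The purpose of this paper is to solve this problem in the standard small-slope model. We rely on the fact that *the contact force at a point is a log-concave function of the wall*. It allows us to compute the capacity of the wetted set at every scale, up to a factor two. We find in particular that self-affine walls always lie on the slippery side of the threshold.

## 2. Main results

We begin with the model. The wall is the graph of a centered stationary Gaussian field $h$ on $\mathbb R^2$, with covariance
$$\rho(x)=\int e^{iq\cdot x}S(dq).$$
Except in Theorem 3, the spectrum $S$ has compact support. We write $s_0,s_1,s_2$ for the r.m.s. values of $h$, $|\nabla h|$ and $\Delta h$. For a stationary field $f$, we write $\mathbb Ef=\mathbb Ef(0)$, and $S_f$ is the spectral measure of $f-\mathbb Ef$.

Let $p>0$ be the liquid overpressure divided by the surface tension. For a perfectly non-wetting wall with small slopes, the meniscus is the smallest continuous function $u$ such that
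$$u\ge h,\qquad \Delta u\le p\quad\text{in }\mathbb R^2. \tag{2.1}$$
The *wetted set* is $\mathcal C=\{u=h\}$, and the *wetted fraction* is $\phi=\mathbb P(0\in\mathcal C)$.

As in [3, 23], the liquid obeys the Stokes equations above an impermeable plane, with no slip on $\mathcal C$ and no shear stress elsewhere. A Fourier computation shows that the Stokes extension of a stationary tangential velocity $v$ dissipates, per unit area,
$$\mathcal D(v)=\int |q|\Big(\mathrm{Id}+\frac{q\otimes q}{|q|^2}\Big):S_v(dq).$$
The *slip length* in a unit direction $e$ is the mean wall velocity under unit shear. Its variational definition is
$$b=\sup\big\{2e\cdot\mathbb Ev-\mathcal D(v)\big\}, \tag{2.2}$$
the supremum being taken over stationary $H^{1/2}$ fields that vanish quasi-everywhere on $\mathcal C$.

Our first result needs no assumption on the shape of the spectrum.

**Theorem 1** (General bound). *Let $\alpha_j^2=\int_{2^j\le|q|<2^{j+1}}|q|^2S(dq)$. For every $p>0$,*
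$$b\le\frac{12}{p}\sum_{j\in\mathbb Z}\alpha_j .$$

We call the wall *self-affine*, with Hurst exponent $H\in(0,1)$ and bandwidth $\zeta\ge2$, if in suitable units $S$ has a radial density supported in $|q|\le\zeta$ such that
$$S(q)\le A_0\quad(|q|<1),\qquad A_0^{-1}\le |q|^{2+2H}S(q)\le A_0\quad(1\le|q|\le\zeta). \tag{2.3}$$
Then $s_1\asymp\zeta^{1-H}$ and $s_2\asymp\zeta^{2-H}$.

**Theorem 2** (Self-affine walls). *Assume (2.3), and set $\Theta=1+\zeta^{-H/2}\log_+^{3/2}(1/p)$. There is $C=C(H,A_0)$ such that, for all $p$ and $\zeta$,*
$$\frac{p}{p+C\Theta s_2}\le\phi\le C\Theta\,\frac{p}{s_2}.$$
*If moreover $C\Theta p\le s_2$, then*
$$\frac{1}{C\Theta}\,\frac{s_1}{p}\le b\le C\,\frac{s_1}{p}.$$

**Theorem 3** (Fractal walls). *Assume (2.3) with $\zeta=\infty$. For every $p>0$, the set $\mathcal C$ almost surely has Hausdorff dimension $H$, and $b=+\infty$.*

**Theorem 4** (Low pressure). *Let $S\neq0$ have a radial density, and assume that $|\rho(x)|\le C|x|^{-\beta}$ for some $\beta>0$. As $p\to0$,*
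$$\phi\sim\frac{s_0}{s_1^2}\,\frac{p}{\sqrt{2\log(1/p)}},\qquad b\sim\frac{3\sqrt\pi}{4}\,\frac{s_1}{p\sqrt{\log(1/p)}} .$$

**Remark 1.** One has $\Theta\le2$ as soon as $p\ge\exp(-\zeta^{H/3})$. From this exponentially small pressure up to a fixed fraction of $s_2$, Theorem 2 reads
$$\phi\asymp p/s_2,\qquad b\asymp s_1/p.$$
Theorem 4 shows that these laws fail as $p\to0$ on a fixed wall, so the factor $\Theta$ cannot simply be dropped.

**Remark 2.** At fixed $p$ and large $\zeta$, Theorem 2 gives $b\asymp\phi^{-(1-H)/(2-H)}$. This is the law predicted in [9], with the dimension $d_f=H$ given by Theorem 3.

**Remark 3.** Our statements concern the model (2.1)–(2.2). We do not treat finite slopes or partial wetting, and we do not identify the constants in Theorem 2.

Section 3 contains the general tools and the proof of Theorem 1. Theorems 2 and 3 are proved in Section 4, and Theorem 4 in Section 5.

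## 3. General study of the wetted set

**Notation.** For $Q>0$, we set $\|f\|_Q^2=\mathbb E|\nabla f|^2+Q^2\mathbb E|f|^2$. Since $2|q|Q\le|q|^2+Q^2$,
$$\mathcal D(v)\le Q^{-1}\|v\|_Q^2. \tag{3.1}$$
The kernel of $(Q^2-\Delta)^{-1}$ is $G_Q(x)=K_0(Q|x|)/2\pi$. We denote by $X$ a Brownian motion with generator $\Delta$, and by $E_x$ its expectation for a fixed wall. We regard $h$ as an element of the vector space of smooth functions that grow at most linearly, together with all their derivatives.

**The contact force.** We use the classical link between obstacle problems and optimal stopping [10, 16]:
$$u(x)=\sup_\vartheta E_x\big[h(X_\vartheta)-p\vartheta\big], \tag{3.2}$$
where $\vartheta$ runs over integrable stopping times. The variable $N_0=\sup_x(|h(x)|-p|x|^2/8)$ has moments of all orders. As $E_0|X_\vartheta|^2=4E_0\vartheta$, we have $|u(0)|\le N_0$, and only times with $E_0\vartheta\le4N_0/p$ matter.

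The entrance time $\tau$ into $\mathcal C$ is optimal, $u$ is locally $C^{1,1}$, and
$$\sigma:=(p-\Delta h)1_{\mathcal C}\ge0$$
equals $p-\Delta u$ almost everywhere. Hence $\mathbb E\sigma=p$. We set
$$g=u-h,\qquad R(x)=\mathbb E[\sigma(0)\sigma(x)],\qquad V_Q=G_Q*\sigma,\qquad \mathbb P^\sigma=p^{-1}\sigma(0)\,\mathbb P .$$

By (3.2), $u(x)$ is a convex function of $h$. So the event $\{0\in\mathcal C\}=\{g(0)\le0\}$ is convex, and $\sigma(0)$ is log-concave in $h$. We shall use the Prékopa–Borell theorem [4, 17]: integrating a log-concave function against a Gaussian measure in some of its variables gives a log-concave function of the others.

**Lemma 1** (Concentration).

*(i) Every Gaussian linear functional $Y$ of $h$ satisfies*
$$\mathrm{Var}^\sigma Y\le\mathbb EY^2,\qquad(\mathbb E^\sigma Y)^2\le2\,\mathbb EY^2\,\log(1+s_2^2/p^2).$$

*(ii) One has $\mathbb E^\sigma V_Q(0)^2\le2\,(\mathbb E^\sigma V_Q(0))^2$.*

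*Proof.* Under $\mathbb P^\sigma$, the law of $Y$ is its Gaussian law multiplied by a log-concave function. The variance bound is then the Brascamp–Lieb inequality [5]. Jensen's inequality gives
$$\lambda\mathbb E^\sigma Y\le\log\mathbb Ee^{\lambda Y}+\mathbb E^\sigma\log(\sigma/p)\le\tfrac12\lambda^2\mathbb EY^2+\log(\mathbb E\sigma^2/p^2).$$
We optimize in $\lambda$ and use $\mathbb E\sigma^2\le p^2+s_2^2$.

On $\{0\in\mathcal C\}$, the quantity $V_Q(0)=h(0)-Q^2G_Q*u(0)+p/Q^2$ is concave in $h$. Hence $P(z)=\mathbb P^\sigma(V_Q(0)\ge z)$ is log-concave, with $P(0)=1$. It follows that $P(z+z')\le P(z)P(z')$ for $z,z'\ge0$. Integration in $z$ and $z'$ gives (ii). ∎

**Capacity.** We compare the capacity per unit area of the wetted set,
$$\mathrm{cap}(Q)=\min\{\|v\|_Q^2:\ v\text{ stationary},\ v=1\text{ q.e. on }\mathcal C\},$$
with the energy of the contact force,
$$U(Q)=\frac{\mathbb E^\sigma V_Q(0)}{p}=\frac1{p^2}\int RG_Q=\frac1{Q^2}+\frac1{p^2}\int\frac{S_\sigma(dq)}{|q|^2+Q^2}. \tag{3.3}$$
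The functions $\mathrm{cap}(Q)$, $1/U(Q)$ and $Q^2U(Q)$ are nondecreasing.

**Lemma 2** (Capacity of the wetted set). *For all $Q>0$,*
$$1\le\mathrm{cap}(Q)\,U(Q)\le2. \tag{3.4}$$
*Moreover, for each $z>0$ there are stationary fields $\psi$ and $\sigma_z$ such that:*

*(i) $(1-g/z)_+\le\psi\le1$ and $z(Q^2-\Delta)\psi=\sigma_z-\sigma$;*

*(ii) $\sigma\le\sigma_z\le(p-\Delta h+Q^2z)_+$, and $\sigma_z(0)$ is log-concave in $h$;*

*(iii) $\mathbb E\sigma_z\le p\exp(z\,\mathrm{cap}(Q)/p)$ and $\|\psi\|_Q^2\le(\mathbb E\sigma_z-p)/z$.*

The proof is given in the Appendix.

**The mean wall seen from a wetted point.** Define $k(q)=|q|^2\,\mathbb EE_0e^{iq\cdot X_\tau}$. If $S$ is radial, so is $k$.

**Lemma 3.**

*(i) One has $0\le k(q)\le\mathrm{cap}(|q|)\le|q|^2$ and $k(q+q')\le2k(q)+2k(q')$.*

*(ii) One has $\mathbb E[\sigma(0)h(x)]=\int\cos(q\cdot x)k(q)S(dq)$.*

*(iii) For all $Q>0$,*
$$\int\frac{S_\sigma(dq)}{|q|^2+Q^2}\le\int\frac{|q|^2k(q)}{|q|^2+Q^2}S(dq).$$

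*(iv) If $S$ is radial, then $\mathrm{cap}(Q)\le C_1\int_0^Qk(r)\,dr/r$, with an absolute constant $C_1$.*

*Proof.* For $\lambda>0$, let $v_{q,\lambda}(x)=E_xe^{-\lambda\tau+iq\cdot(X_\tau-x)}$. This field equals $1$ on $\mathcal C$ and solves $(\nabla+iq)^2v=\lambda v$ elsewhere. It therefore minimizes
$$\mathbb E|(\nabla+iq)v|^2+\lambda\mathbb E|v|^2$$
among stationary fields equal to $1$ on $\mathcal C$. Testing the equation with $1-v_{q,\lambda}$ shows that the minimum is $(\lambda+|q|^2)\mathbb Ev_{q,\lambda}$, which tends to $k(q)$ as $\lambda\to0$. For $q=0$ and $v_Q=v_{0,Q^2}$, we get
$$\mathrm{cap}(Q)=\|v_Q\|_Q^2=Q^2\mathbb Ev_Q. \tag{3.5}$$
The competitors $v_{|q|}$ and $v_{q,\lambda}v_{q',\lambda}$ give (i).

By (3.2), $u(0)$ is convex and Lipschitz along any Cameron–Martin direction $\eta$, with subgradient $E_0\eta(X_\tau)$. Gaussian integration by parts yields
$$\mathbb E[u(0)h(x)]=\mathbb EE_0\rho(X_\tau-x).$$
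Applying $-\Delta_x$ and using stationarity gives (ii).

Since $\sigma g=0$ and $g\ge0$,
$$\mathbb E[\sigma(0)(u(0)-u(x))]\le\mathbb E[\sigma(0)(h(0)-h(x))].$$
We integrate against $Q^2G_Q(x)\,dx$ and use $S_\sigma=|q|^4S_u$. This is (iii).

Let $\vartheta$ be the exit time from the disc of radius $2/Q$. Then $E_0e^{-Q^2\vartheta}=1/I_0(2)<1/2$. The strong Markov property and stationarity give
$$\mathbb Ev_Q\le\mathbb EP_0(|X_\tau|\le2/Q)+\tfrac12\mathbb Ev_Q.$$
Take a Schwartz function $\chi\ge1_{\{|x|\le2\}}$ whose Fourier transform is supported in the unit disc. Then
$$\mathbb Ev_Q\le2\,\mathbb EE_0\chi(QX_\tau)\le CQ^{-2}\int_{|q|<Q}k(q)|q|^{-2}dq,$$
which proves (iv). ∎

**Bounds on the slip length.** Let $f$ be a square integrable stationary scalar field that vanishes off $\mathcal C$. Any $v$ admissible in (2.2) satisfies $\mathbb E[fv]=0$, so that $\mathbb Ef\,\mathbb Ev=-\mathrm{Cov}(f,v)$. The Cauchy–Schwarz inequality in Fourier variables gives
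$$b\le\frac1{(\mathbb Ef)^2}\int\Big(1-\frac{(q\cdot e)^2}{2|q|^2}\Big)\frac{S_f(dq)}{|q|}. \tag{3.6}$$
Conversely, if $v=e$ on $\mathcal C$, the multiples of $e-v$ are admissible. Hence
$$b\ge(1-e\cdot\mathbb Ev)^2/\mathcal D(v). \tag{3.7}$$

*Proof of Theorem 1.* Set
$$A(Q)=pQU(Q),\qquad\tilde A(Q)=A(Q)-p/Q,\qquad\theta_j(Q)=\min(Q/2^j,2^j/Q).$$
By (3.3) and (3.6) with $f=\sigma$,
$$pb\le\frac2\pi\int_0^\infty\tilde A(Q)\frac{dQ}Q.$$
The monotonicity of $U$ and $Q^2U$ gives $\theta_jA(2^j)\le A\le A(2^j)/\theta_j$. Since $k(q)\le2/U(|q|)$, Lemma 3(iii) implies
$$\tilde A(Q)\le2\int\frac{Q|q|}{Q^2+|q|^2}\,\frac{|q|^2S(dq)}{A(|q|)}\le8\sum_j\theta_j(Q)\frac{\alpha_j^2}{A(2^j)}.$$

Let $J_j=\{Q:\alpha_j\theta_j(Q)>A(2^j)\}$. On $J_j$ we use the bound $\tilde A\le A(2^j)/\theta_j$, whose integral for $dQ/Q$ is at most $2\alpha_j$. Outside all the $J_j$ we use the last display, whose $j$-th term contributes at most $16\alpha_j$. Thus $pb\le\frac{36}\pi\sum_j\alpha_j$. ∎

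## 4. Asymptotic study of self-affine walls

In this section, constants depend only on $H$ and $A_0$. We put
$$T=\frac1p\int_0^1k(r)\frac{dr}r,\qquad\omega(Q)=Q^H+TQ^{H/2}.$$

**Lemma 4** (Growth of the capacity). *For $1\le Q\le\zeta$, one has $\mathrm{cap}(Q)\le Cp\,\omega(Q)$.*

The idea is the following. If the capacity were too large at some scale, a typical wetted point would stand higher than its wetted neighbours at that scale. By symmetry, this can happen for at most half of the pairs of wetted points.

*Proof. Choice of a scale.* Let $M$ be the maximum of $1/(p\omega U)$ on $[1,\zeta]$. By (3.4), it suffices to bound $M$. Let $Q$ be a maximum point, and set
$$\Lambda=1/U(Q)=Mp\,\omega(Q).$$
We fix a large $K=K(H)$, and we may assume that $M\ge4C_1K^{H/2}$. The definition of $M$ gives
$$pT\le\Lambda/M,\qquad 1/U(r)\le\Lambda(r/Q)^{H/2}\quad(1\le r\le Q). \tag{4.1}$$
For $r<1$ we have $1/U(r)\le\mathrm{cap}(1)\le C_1pT$. Hence $Q_*=Q/K$ satisfies, whether or not it exceeds $1$,
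$$U(Q)\le K^{-H/2}U(Q_*). \tag{4.2}$$

*Wetted points stand high.* Let $Q'=\max(1,Q_*)$. Lemma 3(iv), the bound $k\le2/U$ and (4.1) yield
$$\frac{\Lambda}{C_1}\le\frac\Lambda M+\frac4HK^{-H/2}\Lambda+\int_{Q'}^Qk(r)\frac{dr}r.$$
For $K$ large, the last integral is at least $\Lambda/2C_1$. By (2.3) and the Cauchy–Schwarz inequality,
$$\mathcal T^2:=p^{-2}\int_{Q'\le|q|\le Q}k^2\,dS\ge c\,p^{-2}Q^{-2H}\Lambda^2\ge cM^2. \tag{4.3}$$

Let $Y$ be the field obtained from $h$ by the Fourier multiplier $(p\mathcal T)^{-1}k\,1_{\{Q'\le|q|\le Q\}}$. It has variance $1$. The angular mean of $1-\cos(q\cdot x)$ is bounded below when $|q||x|\ge1/K$. So Lemma 3(ii) gives
$$\mathbb E^\sigma[Y(0)-Y(x)]\ge c\,\mathcal T\qquad\text{for }|x|\ge1/Q.$$

Consider the annulus $\mathcal R=\{1\le Q|x|\le K'\}$, where $K'$ will depend only on $K$, and the event
$$\mathcal B=\{Y(x)\ge Y(0)\text{ for some }x\in\mathcal R\}.$$
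By Lemma 1(i), the derivatives of $Y$ of order $m$ have variance at most $Q^{2m}$ under $\mathbb P^\sigma$. The Sobolev embedding then bounds $\mathbb E^\sigma\sup_{Q|x|\le K'}|Y-\mathbb E^\sigma Y|^2$ by a constant. Therefore
$$\mathbb P^\sigma(\mathcal B)\le C/\mathcal T^2. \tag{4.4}$$

*Wetted points have neighbours.* For $Q|x|\le1$ we have $G_{Q_*}\le C(1+\log K)G_Q$, with $C$ absolute. By (4.2), this disc carries at most a quarter of $\int RG_{Q_*}$ if $K$ is large.

For $Q|x|\ge K'$ and $K'$ large, we have $G_{Q_*}\le G_{Q_*/2}/16$. As $U(Q_*/2)\le4U(Q_*)$, this region also carries at most a quarter. Thus
$$\int_{\mathcal R}RG_{Q_*}\ge\tfrac12p^2U(Q_*).$$

*Conclusion.* By stationarity,
$$\mathbb E[\sigma(0)\sigma(x);\,Y(x)<Y(0)]=\mathbb E[\sigma(0)\sigma(-x);\,Y(0)<Y(-x)].$$
Since $\mathcal R$ is symmetric, this identity and Lemma 1(ii) give
$$\int_{\mathcal R}RG_{Q_*}\le2p\,\mathbb E^\sigma[1_{\mathcal B}V_{Q_*}(0)]\le2\sqrt2\,p^2U(Q_*)\,\mathbb P^\sigma(\mathcal B)^{1/2}.$$
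Hence $\mathbb P^\sigma(\mathcal B)\ge1/32$, and (4.3)–(4.4) bound $M$. ∎

*Proof of Theorem 2.* We first estimate $T$. Apply Lemma 1(i) to the field obtained from $h$ by the multiplier $k$. This gives
$$\int k^2\,dS\le Cp^2\lambda^2,\qquad\lambda^2=\log(e+s_2/p).$$
So $k(r)\le Cp\lambda$ for some $r\in[1,2]$. Every vector of the unit disc is the sum of two vectors of length $r$. By Lemma 3(i), $k(q)\le\min(|q|^2,Cp\lambda)$ on that disc. It follows that
$$T\le\frac1{2p},\qquad T\le C\lambda\big(1+\log_+(1/p)\big)\le C\Theta\zeta^{H/2}. \tag{4.5}$$
Lemma 4 now gives $\mathrm{cap}(\zeta)\le C\Theta p\zeta^H$.

Since $v_\zeta=1$ on $\mathcal C$, (3.5) gives $\phi\le\mathrm{cap}(\zeta)/\zeta^2\le C\Theta p/s_2$. In the other direction, Lemma 3 gives
$$\mathbb E\sigma^2=\mathbb E[\sigma(p-\Delta h)]=p^2+\int|q|^2k\,dS\le p^2+s_1^2\,\mathrm{cap}(\zeta)\le p^2+C\Theta ps_2,$$
and $\phi\ge p^2/\mathbb E\sigma^2$.

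The upper bound on $b$ follows from Theorem 1, because $\sum_j\alpha_j\le Cs_1$. Finally, if $C\Theta p\le s_2$ with $C$ large, then $\mathbb Ev_\zeta\le1/2$. Inequalities (3.1) and (3.7), with $v=v_\zeta e$, give
$$b\ge\frac{\zeta}{4\,\mathrm{cap}(\zeta)}\ge\frac{s_1}{C\Theta p}.\qquad∎$$

*Proof of Theorem 3.* Here constants may depend on $p$. Let $h_\zeta$ be the spectral truncation of $h$ to $|q|\le\zeta$. By Kolmogorov's criterion, $\sup_x|h-h_\zeta|/(1+|x|^2)$ tends to $0$ in every $L^r(\mathbb P)$, $r<\infty$. By (3.2) and the bound on $E_0\vartheta$, the menisci $u_\zeta$ converge to $u$ locally uniformly, in mean square. Lemma 4 and the first bound in (4.5) give
$$\mathrm{cap}_\zeta(Q)\le CQ^H\qquad(1\le Q\le\zeta),$$
uniformly in $\zeta$.

*Lower bound.* Lemma 3(iii) yields $\int|q|^4(|q|^2+Q^2)^{-1}dS_{u_\zeta}\le CQ^{-H}$ for $Q\ge1$, and this passes to the limit. Hence the measure $\sigma=p-\Delta u$ satisfies
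$$\int(1+|q|)^{\alpha-2}dS_\sigma<\infty\qquad\text{for }\alpha<H.$$
Its $\alpha$-energy is therefore locally finite almost surely. It is carried by $\mathcal C$. It is also nonzero, since $u$ grows at most linearly. Thus $\dim\mathcal C\ge H$.

*Upper bound.* Apply Lemma 2 to $h_\zeta$ with $z=Q^{-H}$, and take a weak limit as $\zeta\to\infty$. We obtain stationary fields
$$\psi_Q\ge1-Q^Hg,\qquad\|\psi_Q\|_Q^2\le CQ^H.$$
In particular, $\psi_Q\ge1/2$ near $\mathcal C$. For $0<r<1-H/2$, interpolation shows that the mean square of the local $H^r$ norm of $\psi_Q$ is $O(Q^{2r-2+H})$, which tends to $0$. So $\mathcal C$ almost surely has zero $H^r$ capacity, and $\dim\mathcal C\le2-2r$. This gives $\dim\mathcal C\le H$.

Finally, (3.1) and (3.7) with $v=\min(1,2\psi_Q)e$ give $b\ge cQ^{1-H}$ for all large $Q$. ∎

## 5. Asymptotic study of low pressures

We now prove Theorem 4. We may assume that $\beta<1$ and, after a change of units, that $\rho(0)=1$ and $\nabla^2\rho(0)=-\mathrm{Id}$. With $t=\sqrt{2\log(1/p)}$, the claim becomes
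$$\phi\sim\frac p{2t},\qquad b\sim\frac{3\sqrt\pi}{2pt}. \tag{5.1}$$
We show that $\mathcal C$ essentially consists of small discs around the highest peaks. We then add up their drags, as is done for periodic patches in [2, 3].

**Notation.** Define the level $d$ by $\mathbb P(h>d)=pt/4$, so that $d=t+O(\log t/t)$. Set
$$y=t(h-d),\qquad n=pt^3/8\pi,\qquad Z=(h,\nabla h).$$
The vector $Z(0)$ is standard Gaussian. Fix $r_0$ such that $\nabla^2\rho\le-\frac34\mathrm{Id}$ on $B(0,4r_0)$, and let $B=B(0,r_0)$. A *peak* is a local maximum of $h$.

**Gaussian estimates.** We need three facts.

(a) As $z\to\infty$, the intensity of peaks above the level $z$ and the quantity $|B|^{-1}\mathbb P(\max_Bh>z)$ are both equivalent to $z^2\mathbb P(h>z)/2\pi$; see [1, Chapter 6]. So the peaks with $y>y_0$ have intensity $\sim ne^{-y_0}$.

(b) Call $x$ *regular* if $h(x+\cdot)-t\rho$ has $C^2$ norm at most $\sqrt t$ on $B(0,t^{2/\beta})$. The field $h-h(0)\rho+\nabla h(0)\cdot\nabla\rho$ is independent of $Z(0)$, and its derivatives have bounded variances. Hence, given $Z(0)$ with $|h(0)-t|\le2$ and $|\nabla h(0)|\le1$, Gaussian concentration shows that the origin is irregular with probability at most $e^{-ct}$. By the Kac–Rice formula, the irregular peaks with $y>-1$ have intensity $o(n)$.

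(c) Let $f$ be a function of $Z$ that vanishes for $|Z|>2t$, with $0\le f\le t^3$ and $\mathbb Ef\le Cp$. As $S$ has compact support, the derivatives of $\rho$ are also $O(|x|^{-\beta})$. Comparing the density of $(Z(0),Z(x))$ with the product density gives
$$|\mathrm{Cov}(f(0),f(x))|\le Cp^2t^2|x|^{-\beta}\qquad(|x|\ge t^{2/\beta}). \tag{5.2}$$
Tile the plane by squares of side $L=t^Np^{-1/2}$, where $N=7+2/\beta$, with an independent uniform shift and rotation. By (5.2), the average $\bar f$ of $f$ over a square has variance at most $p^2t^{-10}$ for small $p$.

By reflection, the Neumann function $\mathcal N$ of such a square satisfies
$$|\mathcal N(x,x')|\le\frac1{2\pi}\log\frac{CL}{|x-x'|}+C\log\frac{CL}{\max(|x-x'|,\delta(x))}, \tag{5.3}$$
where $\delta(x)$ is the distance to the boundary of the square.

**Step 1: an energy bound.** We claim that
$$\mathbb E[\sigma(h-d)]-\tfrac12\mathbb E|\nabla u|^2\ge(1-o(1))\,p/t. \tag{5.4}$$
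The left side equals $p\,\mathbb E(u-d)+\frac12\mathbb E|\nabla u|^2$. Since $h\le u$, it is at least
$$\mathbb E[\nu(h-d)]-\tfrac12\mathbb E|j|^2$$
whenever $\nu\ge0$ and $j$ are stationary and $\nu-p=-\mathrm{div}\,j$.

Take
$$f=\lambda(h-d)\,1_{\{d<h<d+1,\ |\nabla h|<1/t\}},$$
with $\lambda$ chosen so that $\mathbb Ef=p$. Then $\lambda\sim8t^2$ and $\mathbb E[f(h-d)]\sim2p/t$. Put $\nu=pf/\bar f$ on the squares where $|\bar f-p|\le p/t$, and $\nu=p$ on the others. The latter have probability at most $t^{-8}$, so $\mathbb E[\nu(h-d)]\sim2p/t$.

We obtain $j$ by solving the Neumann problem in each square. As $\mathcal N$ is a positive kernel in the sense of quadratic forms and annihilates constants,
$$\mathbb E|j|^2\le\frac{1+o(1)}{L^2}\iint\mathcal N(x,x')\,\mathrm{Cov}(f(x),f(x'))\,dx\,dx'.$$
The pairs with $|x-x'|\ge t^{2/\beta}$ contribute $o(p/t)$ by (5.2). So do those with $|x-x'|\le t^{-10}$, because $f\le t^3$. For the other pairs, the right side of (5.3) has average $(1+o(1))t^2/8\pi$ over $x$.

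Suppose that $f(0)>0$ and that $0$ is regular. Then $\{h>d\}\cap B(0,t^{2/\beta})$ lies in a disc of radius $o(1)$, on which $\nabla^2h=-t(\mathrm{Id}+o(1))$. The part of this disc where $|\nabla h|<1/t$ has area at most $(1+o(1))\pi t^{-4}$, and $h=h(0)+O(t^{-3})$ there. With (b), we deduce that
$$\int_{|x|<t^{2/\beta}}\mathbb E[f(0)f(x)]\,dx\le(1+o(1))\,\lambda\pi t^{-4}\,\frac{2p}t=(1+o(1))\frac{16\pi p}{t^3}.$$
Hence $\mathbb E|j|^2\le(2+o(1))p/t$, and (5.4) follows.

**Step 2: the force on a peak.** Let $Q_1=t\sqrt p$. Let $\ell\sim t^2/8\pi$ be the value of $G_{Q_1}$ at distance $2r_0$. Set
$$F(x)=\int_{x+B}\sigma,\qquad F^*(x)=\frac1\ell\Big(\max_{x+B}h-d\Big)_+ .$$
By (a), $\mathbb EF^*\sim|B|p$ and $\frac\ell2\mathbb E(F^*)^2\sim|B|p/t$. Moreover,
$$|B|\,\mathbb E[\sigma(h-d)]\le\ell\,\mathbb E[FF^*],\qquad\frac{\ell\,\mathbb EF^2}{|B|}\le p^2U(Q_1)\le\mathbb E|\nabla u|^2+\frac p{t^2}.$$
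We insert these bounds in (5.4) and complete the square. This gives $\mathbb E(F-F^*)^2=o(p/t^3)$. Returning to (5.4), we get
$$\mathbb E|\nabla u|^2+p^2U(Q_1)=O(p/t). \tag{5.5}$$

As $\mathbb P(F^*>0)=O(pt^3)$, the Cauchy–Schwarz inequality gives $\mathbb E[|F-F^*|;F^*>0]=o(p)$. Since $\mathbb EF=|B|p\sim\mathbb EF^*$, we conclude that
$$\mathbb E|F-F^*|=o(p). \tag{5.6}$$

**Step 3: the shape of the wetted spots.** Fix a small $\varepsilon>0$. Call a peak $x_i$ *good* if it is regular, if $y_i=y(x_i)$ lies in $(\varepsilon,\log(1/\varepsilon))$, and if
$$\int_{B(x_i,4r_0)}|\nabla u|^2\le t^{-3},\qquad\int_{B(x_i,r_0/2)}|F-F^*|\le\delta_p\,t^{-3}.$$
Here $\delta_p\to0$ slowly enough. Regular peaks are $4r_0$-separated. By (5.5), (5.6) and Markov's inequality, the peaks in this range of heights that are not good have intensity $o(n)$.

Let $x_i$ be good. On $B(x_i,4r_0)$ we have $|\Delta u|\le Ct$. The interior gradient estimate on discs of radius $t^{-5/4}$ gives $|\nabla u|\le Ct^{-1/4}$ on $B(x_i,3r_0)$. At a wetted point $x$ of this disc,
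$$|\nabla u(x)|=|\nabla h(x)|\ge t|x-x_i|/2. \tag{5.7}$$
So $\mathcal C_i=\mathcal C\cap B(x_i,3r_0)$ lies within $Ct^{-5/4}$ of $x_i$. Both $F$ and $F^*$ are then constant on $B(x_i,r_0/2)$, and therefore
$$\int_{\mathcal C_i}\sigma=(8\pi y_i+o(1))\,t^{-3}.$$

Write $u=\Gamma*(\sigma1_{\mathcal C_i})+u_i$, where $\Gamma=-\frac1{2\pi}\log|x|$. The field $\nabla u_i$ is harmonic in $B(x_i,3r_0)$, with $L^1$ norm $O(t^{-3/2})$. So it is $O(t^{-3/2})$ near $x_i$. The gradient of the first term is $O((t\cdot t^{-3})^{1/2})=O(1/t)$. By (5.7), $\mathcal C_i\subset B(x_i,Ct^{-2})$.

In the variable $\xi=t^2(x-x_i)$, the density $\sigma/t$ equals $(2+o(1))1_{\mathcal C_i}$. It has bounded support and mass $8\pi y_i+o(1)$. Locally uniformly,
$$t^3g=\Gamma*(t^{-1}\sigma1_{\mathcal C_i})+|\xi|^2/2+\text{constant}+o(1).$$
Along any sequence of good peaks, every weak limit of these densities is therefore supported in the set where its potential plus $|\xi|^2/2$ is minimal. This property characterizes the equilibrium measure of given mass [18, Chapter I]. That measure has density $2$ on a centered disc, and the minimum is attained only on the closed disc. Setting
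$$a_i=2\sqrt{y_i}\,t^{-2},$$
we obtain, uniformly over good peaks,
$$\mathcal C_i\subset B(x_i,(1+o(1))a_i),\qquad|B(x_i,a_i)\setminus\mathcal C_i|=o(t^{-4}). \tag{5.8}$$

Let $\tilde\sigma=2t\,1_{\{t^2|\nabla h|^2<4y\}}$. A direct computation gives $\mathbb E\tilde\sigma\sim p$. Near a good peak, $\tilde\sigma$ has the same rescaled limit as $\sigma$. By (a), the good peaks carry the mass $(1+o(1))\,p\int_\varepsilon^{\log(1/\varepsilon)}ye^{-y}dy$ per unit area. As $\varepsilon$ is arbitrary,
$$\mathbb E|\sigma-\tilde\sigma|=o(p). \tag{5.9}$$
Finally, let $\mathcal A$ be the mean sum of the good radii per unit area. By (a),
$$\lim_{\varepsilon\to0}\lim_{p\to0}\frac{\mathcal A}{pt}=\frac1{4\pi}\int_0^\infty\sqrt y\,e^{-y}dy=\frac1{8\sqrt\pi}. \tag{5.10}$$

**Step 4: the remaining spots.** They carry little force, but we must also show that they have little capacity. In this step, constants do not depend on $\varepsilon$, and $p$ is small in terms of $\varepsilon$.

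Take $Q=t^2$. By (5.8), $\mathbb E^\sigma V_Q(0)\ge ct^{-3}$, so (3.4) gives $\mathrm{cap}(Q)\le Cpt^3$. We apply Lemma 2 with $z=\varepsilon^3t^{-3}$. Then
$$\mathbb E(\sigma_z-\sigma)\le C\varepsilon^3p,\qquad\|\psi\|_Q^2\le Cpt^3.$$
The function $\Psi(r)=p^{-1}\mathbb E[\sigma_z;y\le r]$ is log-concave. By (5.9), $\Psi(0)\le C\varepsilon^3$ and $\Psi(\varepsilon)\ge c\varepsilon^2$. Hence
$$\Psi(-\varepsilon)\le\Psi(0)^2/\Psi(\varepsilon)\le C\varepsilon^4.$$
Under the probability proportional to $\sigma_z(0)\mathbb P$, the law of $t\nabla h(0)$ is log-concave. By (5.9), it gives mass at least $2/3$ to a fixed disc. By Borell's lemma [4], it has a uniform exponential tail:
$$\mathbb E[\sigma_z;\,t|\nabla h|>K]\le Cpe^{-cK}.$$
We choose $K=\varepsilon^{-1/4}$.

Let $\Pi$ be the set of peaks with $y>-\varepsilon$. A regular point with $y>-\varepsilon$ and $t|\nabla h|\le K$ lies within $2K/Q$ of $\Pi$. By (b) and Lemma 2(ii), the irregular points satisfying these two conditions carry $\sigma_z$-mass $o(p)$.

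Let $\eta$ be the piecewise affine function of the distance to $\Pi$ that equals $0$ up to $2K/Q$ and $1$ beyond $3K/Q$. The last estimates give $\mathbb E[\eta^2\sigma_z]\le C\varepsilon^4p$. Consequently,
$$\|\eta\psi\|_Q^2=z^{-1}\mathbb E[\eta^2\psi(\sigma_z-\sigma)]+\mathbb E[\psi^2|\nabla\eta|^2]\le C(\varepsilon+K^{-2})\,pt^3.$$

The peaks of $\Pi$ that are not good have intensity at most $C\varepsilon n$. Let $\chi$ be a similar cut-off, equal to $1$ within $3K/Q$ of them and to $0$ beyond $4K/Q$. Then $\|\chi\|_Q^2\le C\varepsilon K^2n$. The field $\psi_*=\max(\eta\psi,\chi)$ thus satisfies
$$\|\psi_*\|_Q^2\le C\sqrt\varepsilon\,pt^3. \tag{5.11}$$
It equals $1$ on $\mathcal C\setminus\bigcup_i\mathcal C_i$, and it vanishes within $2K/Q$ of the good peaks.

By (5.11), the set $\mathcal C\setminus\bigcup_i\mathcal C_i$ has area fraction at most $C\sqrt\varepsilon\,p/t$. By (5.8), the good spots have area fraction $(1+o(1))\frac p{2t}\int_\varepsilon^{\log(1/\varepsilon)}ye^{-y}dy$. This proves the first half of (5.1).

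**Step 5: lower bound on the slip length.** The edgewise Stokes drag of the unit disc is $32/3$ [12, §339]. So there is $w\in C_c^\infty(\mathbb R^2;\mathbb R^2)$, equal to $e$ near the closed unit disc, whose half-space dissipation $D_w$ is as close to $16/3$ as we wish. We fix $w$, take $\varepsilon$ small, and set
$$v_1=\sum_{i\text{ good}}w\Big(\frac{\cdot-x_i}{a_i}\Big),\qquad v=v_1+\psi_*e.$$
By (5.8), $v=e$ on $\mathcal C$. Also $\mathbb Ev\to0$.

Off the diagonal, the kernel of $\mathcal D$ is $O(|x|^{-3})$. Since the terms of $v_1$ are separated by at least $r_0$, their interactions are $O(\mathbb E|v_1|)=O(p/t)$. Thus $\mathcal D(v_1)=D_w\mathcal A+o(pt)$. By (3.1) and (5.11), $\mathcal D(\psi_*e)\le C\sqrt\varepsilon\,pt$. From (3.7) and (5.10) we conclude that
$$\liminf_{p\to0}\,pt\,b\ge\tfrac3{16}\cdot8\sqrt\pi=\tfrac32\sqrt\pi.$$

**Step 6: upper bound on the slip length.** The electrostatic capacity of the unit disc is $2/\pi$. So there is a continuous radial probability density $\mu$, compactly supported in that disc, whose energy
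$$I_\mu=\iint\frac{\mu(x)\mu(x')}{2\pi|x-x'|}\,dx\,dx'$$
is as close to $1/4$ as we wish. Constants may now depend on $\mu$ and $\varepsilon$. Set
$$\theta=\frac\gamma{\sqrt y}\,\mu\Big(\frac{t\nabla h}{2\sqrt y}\Big)1_{\{\varepsilon<y<\log(1/\varepsilon)\}},\qquad f_0=\frac{4\gamma}t\sum_{i\text{ good}}\frac1{a_i}\,\mu\Big(\frac{\cdot-x_i}{a_i}\Big),$$
where $\gamma=\pi\big/\int_\varepsilon^{\log(1/\varepsilon)}\sqrt y\,e^{-y}dy$. Both $\tilde\sigma\theta$ and $f_0$ have mean $(1+o(1))p$, and they have the same rescaled limits near good peaks. With (5.9), this gives $\mathbb E|\sigma\theta-f_0|=o(p)$.

We next remove the large-scale fluctuations. On each square of the tiling, put $f=\sigma\theta\,\bar\sigma/\overline{\sigma\theta}$ if the ratio of these two averages lies in $[1/2,2]$, and $f=\sigma$ otherwise. Then $0\le f\le C\sigma$, and $f-\sigma$ has zero average on every square. By (c) and (5.9),
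$$\mathbb E|f-\sigma\theta|\le3\,\mathbb E|\bar\sigma-\overline{\sigma\theta}|=o(p).$$
Solving the Neumann problem for $f-\sigma$ in each square and using (5.3), we find
$$\int\frac{dS_f}{|q|^2}\le2\,\mathbb E|\nabla u|^2+Cp^2U(1/L)\le Cp\,t^{2N}.$$

Let $Q_2=t^{-2N-2}$. Since $|q|^{-1}\le(|q|^2+Q_2^2)^{-1/2}+Q_2|q|^{-2}$,
$$\int\frac{dS_f}{|q|}\le\int\mathbb E[f(0)f(x)]\,\frac{e^{-Q_2|x|}}{2\pi|x|}\,dx+o(p/t).$$
We split the integral at $|x|=K't^{-2}$, with $K'$ large.

For small $p$ we have $e^{-Q_2|x|}\le Ct^{-2}G_{Q_1}(x)$ for all $x$. By (5.5), the outer part is therefore at most $Cp/(K't)$.

In the inner part, the kernel has integral at most $K't^{-2}$. The fields $f$ and $f_0$ are bounded by $Ct$, up to an error of mean square $O(p^4)$ coming from the Gaussian tail of $\Delta h$. As $\mathbb E|f-f_0|=o(p)$, we may replace $f$ by $f_0$ at a cost $o(p/t)$. For $f_0$, only the self-energies of the discs remain, and they sum to $(1+o(1))p^2I_\mu/\mathcal A$.

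The measure $S_f$ is rotation invariant, so the angular factor in (3.6) averages to $3/4$. Letting $K'\to\infty$, we obtain $b\le(1+o(1))\,3I_\mu/(4\mathcal A)$. By (5.10),
$$\limsup_{p\to0}\,pt\,b\le\tfrac32\sqrt\pi .$$
This completes the proof of (5.1) and of Theorem 4. ∎

## Appendix: proof of Lemma 2

Since $v_Q=1$ on $\mathcal C$, the Cauchy–Schwarz inequality gives
$$p^2=(\mathbb E[\sigma v_Q])^2\le\|v_Q\|_Q^2\,\mathbb E[\sigma V_Q].$$
This is the lower bound in (3.4).

For the upper bound, we move the wall by $z\in\mathbb R$ while freezing the large scales of the meniscus. Consider the obstacle $o_z=V_Q-g+z$. It satisfies
$$(Q^2-\Delta)o_z=f_z:=p-\Delta h+Q^2(z-g),$$
and in particular it is $C^2$. Set
$$W_z(x)=\sup_\vartheta E_x\big[e^{-Q^2\vartheta}o_z(X_\vartheta)\big],$$
where $\vartheta=\infty$ is allowed, with payoff $0$. As for (3.2), we have
$$W_z=G_Q*\sigma_z,\qquad\sigma_z=f_z1_{\{W_z=o_z\}}\ge0.$$
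The potential $V_Q$ lies above $o_0$, and its charge is carried by $\mathcal C=\{V_Q=o_0\}$. Hence $W_0=V_Q$ and $\sigma_0=\sigma$.

By Dynkin's formula, $W_z(0)=o_z(0)$ if and only if
$$E_0\int_0^\vartheta e^{-Q^2r}f_z(X_r)\,dr\ge0\qquad\text{for all }\vartheta.$$
Now $f_z$ is jointly concave in $(h,z)$ and increasing in $z$. So this condition defines a convex set of pairs $(h,z)$. It follows that $\sigma_z(0)$ is jointly log-concave, and nondecreasing in $z$. This proves (ii). By the Prékopa–Borell theorem,
$$m(z):=\mathbb E\sigma_z=Q^2\mathbb EW_z$$
is log-concave.

The choice $\vartheta=\tau$ gives $W_z\ge W_0+zv_Q$. By (3.5), $m(z)\ge p+z\,\mathrm{cap}(Q)$, with equality at $z=0$. The only supergradient of $\log m$ at $0$ is therefore $\mathrm{cap}(Q)/p$, and
$$m(z)\le p\exp\big(z\,\mathrm{cap}(Q)/p\big)\qquad(z\in\mathbb R). \tag{A.1}$$

For $z'<z$ we have $0\le W_z-W_{z'}\le z-z'$. By the symmetry of $G_Q$,
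$$\mathbb E[\sigma_zW_z]-\mathbb E[\sigma_{z'}W_{z'}]=\mathbb E[(\sigma_z+\sigma_{z'})(W_z-W_{z'})]\le(m(z)+m(z'))(z-z').$$
By dominated convergence, $\mathbb E[\sigma_zW_z]\to0$ as $z\to-\infty$. Summing over a fine partition of $(-\infty,0]$ and using (A.1), we obtain
$$p^2U(Q)=\mathbb E[\sigma_0W_0]\le2\int_{-\infty}^0m(z)\,dz\le\frac{2p^2}{\mathrm{cap}(Q)}.$$
This is the upper bound in (3.4).

Finally, for $z>0$ let $\psi=(W_z-W_0)/z$. Property (i) follows from $W_z\ge o_z=W_0-g+z$ and $0\le W_z-W_0\le z$. Property (iii) follows from (A.1) and the identity $z\|\psi\|_Q^2=\mathbb E[(\sigma_z-\sigma)\psi]$. ∎
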